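\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\bq}{\bar q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}

\title{Barrier Log-Concavity of All Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that every finite forest is barrier log-concave: an ascent
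$i_{k+1}>i_k$ of its independence sequence forces
$i_k^2\ge i_{k-1}i_{k+1}$. The sequence is therefore log-concave up to its
mode, and $I(F;tx)$ is unimodal for every $0<t\le1$. This settles Levit's
conjectures for trees and for forests. The main step is strict
log-concavity at all ranks up to the hard-core mean at activity $4/3$, for
every forest with at least $26$ vertices. We show that each nontrivial tree
has a pendant star whose occupation responds only boundedly to the
activity. Peeling such stars writes the hard-core law as a mixture of
binomial laws with nearly equal centers, and one pointwise inequality
makes the mixture concave at its mean. The Zhang--Li unimodality theorem
and the known check of trees with at most $25$ vertices then give the
barrier property at all orders.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 05C31; Secondary 05C05, 05C69, 60C05.

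\smallskip
\noindent\textbf{Keywords.} Independence polynomial; forest; barrier
log-concavity; unimodality; hard-core model; binomial mixture.

\section{Introduction and main results}
Let $F$ be a forest with $n$ vertices, independence number $\alpha$ and
matching number $\mu(F)$. Denote by $i_k$ the number of its independent
$k$-sets, and put
\[
 I(F;x)=\sum_{k=0}^{\alpha}i_kx^k,\qquad \Delta_k=i_k^2-i_{k-1}i_{k+1}.
\]
An index $k$ is \emph{internal} if $1\le k<\alpha$. Following Levit
\cite{Levit}, we call the sequence \emph{barrier log-concave} if
$\Delta_k\ge0$ at every internal $k$ with $i_{k+1}>i_k$. This is equivalent
to unimodality of $I(F;tx)$ for all $0<t\le1$. Levit proved the property
for sufficiently large forests and conjectured it for all trees and all
forests \cite[Conjectures 6.1 and 6.2]{Levit}. We prove both conjectures.

\begin{theorem}[Barrier log-concavity of all forests]\label{thm:barrier}
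For every forest and every internal index $k$,
\[
 i_{k+1}>i_k\quad\Longrightarrow\quad i_k^2\ge i_{k-1}i_{k+1},
\]
with strict inequality if $n\ge26$. Consequently $I(F;tx)$ is barrier
log-concave and unimodal for every $0<t\le1$.
\end{theorem}

The method also removes the order hypothesis from Levit's log-concavity
result for symmetric sequences.

\begin{corollary}[Palindromic independence polynomials]\label{cor:pal}
If $F$ is a forest and $I(F;x)$ is palindromic, then $I(F;x)$ is
log-concave.
\end{corollary}

\subsection{A log-concave prefix at every order from 26}
The hard-core law at activity $\lambda$ gives an independent set $I$ the
probability $\lambda^{|I|}/Z_F$, where $Z_F=I(F;\lambda)$. Let
$\eta_F(\lambda)$ be the mean of $|I|$.

\begin{theorem}[Log-concave prefix]\label{thm:prefix}
Let $F$ be a forest with $n\ge26$ and let $k$ be internal. Then
$\Delta_k>0$ in each of the following cases:
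\begin{enumerate}
\item[\textup{(i)}] $k\le\eta_F(4/3)+1/14$, which holds whenever
$k\le4n/15$;
\item[\textup{(ii)}] $i_0\le i_1\le\dots\le i_{k+1}$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:prefix} quotes only two elementary counting
lemmas from \cite{Levit}. To pass to Theorem~\ref{thm:barrier} we use two
further results, both obtained with computer assistance.
\begin{enumerate}
\item[(A)] Every tree with at most $25$ vertices has a log-concave
independence sequence (Radcliffe, reported in \cite{BGHW}; see also
\cite{KLYM,KL}). Convolution preserves log-concavity \cite{Hoggar}, so the
same holds for forests with at most $25$ vertices.
\item[(B)] Every forest has a unimodal independence sequence. This is the
theorem of Zhang and Li \cite{ZL}. A second proof, in a manuscript marked
provisional and accompanied by a Lean formalization, is
\cite[Theorem~1.1]{LVZ}.
\end{enumerate}
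We use (B) only to know that an ascent belongs to the initial
nondecreasing segment. Corollary~\ref{cor:pal} does not use it.

\paragraph{Proof architecture.}
Section~\ref{sec:count} disposes of low ranks and reduces (ii) to (i).
Section~\ref{sec:star} finds a pendant star of bounded response.
Section~\ref{sec:peel} peels these stars and bounds the resulting mixture.
Section~\ref{sec:binomial} estimates the second difference of one binomial
law, and Section~\ref{sec:completion} averages that estimate.
Decimal constants are exact, and values of elementary functions are rounded
in the direction in which they are used.

\subsection{Relation to earlier work}
Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} asked whether forests have
unimodal independence sequences. Full log-concavity is false from order
$26$ on \cite{KLYM,KL}, and it can fail far from the last coefficient
\cite{Galvin}. Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} proved
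log-concavity on $[\varepsilon n,17\alpha/25]$ for large forests, and Levit
\cite{Levit} extended this interval to rank one. The supplement to
\cite{Levit} reaches the mean at activity one for $n\ge3125\cdot2^{104}$,
and at all orders it covers the tilts $t\le1/62999995$. Levit later proved
log-concavity for all well-covered forests \cite{LevitCorona}, where the
barrier question for general forests is recorded as open. The all-order
results \cite{ZL,LVZ} concern the single tilt $t=1$. The first twelve
log-concavity inequalities, announced in \cite{Levit}, are not used here.

Several tools below are borrowed. Testing a second difference near the
hard-core mean is the approach of \cite{FLNYZ}, and the occupation
recursion is that of \cite{Weitz,FLNYZ}. Zhang and Li \cite{ZL}, followed
by Li, Vallier and Zhang \cite{LVZ}, condition outside one fixed
independent set to obtain a binomial mixture. They then average a pointwise
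inequality against variance and Laplace bounds. We keep this plan but
change the mixture, using the leaf recursion that underlies shellability of
the independence complex of a forest \cite{VTV}. The new ingredients are
the adaptive choice of star, the common potential in
Proposition~\ref{prop:mixture}, and the counting bound in
Lemma~\ref{lem:low}.

\section{Counting estimates}\label{sec:count}
Throughout,
\[
 q=\frac\lambda{1+\lambda},\qquad \bq=1-q,\qquad w=q\bq,\qquad s=1-2q,
 \qquad y=\log(1+\lambda).
\]
Every vertex is occupied with probability at most $q$. Let $\mathsf H$ be
the binary entropy and $\KL$ the binary relative entropy, in natural
logarithms. Put $m_r=(r+1)i_{r+1}/i_r$. From
\cite[Lemmas 2.1 and 2.2]{Levit} we take
\begin{equation}\label{eq:ext}
 m_r\ge n-3r,\quad m_{r+1}\ge m_r-3\quad(0\le r<\alpha),\qquad
 \frac{n\lambda}{1+3\lambda}\le\eta_F(\lambda)\le nq.
\end{equation}

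\begin{lemma}[Low ranks]\label{lem:low}
If $k$ is internal and $n>(k-1)(2+\sqrt{k+1})$, then $\Delta_k>0$. In
particular, this holds if $k\le6$ and $n\ge26$.
\end{lemma}
\begin{proof}
Let $I$ be a uniform independent set of size $r=k-1$. Put $N=|N(I)|$,
$D=n-r-N$ and $m=m_r=\E D$. Counting extensions by two vertices gives
$k(k+1)i_{k+1}/i_{k-1}\le\E D(D-1)$. It therefore suffices to prove
$\Var N<m+m^2/k$.

Root every component. Write $N=N_1+N_2$, where $N_2\le r$ counts vertices
with a child in $I$, and $N_1$ counts vertices with parent in $I$ and no
child in $I$. Let $u$ be counted by $N_1$. Replacing its parent by $u$
gives an independent $r$-set in which that parent is counted by $N_2$ and
has $u$ as its only occupied child. The move can be undone, so
$\E N_1\le\E N_2$. Making two such moves bounds the expected number of
ordered pairs with different parents by $\E N_2(N_2-1)$. For an ordered
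pair with a common parent, replace the parent by both vertices and mark the
first. This is an injection into marked independent $(r+1)$-sets, so these
pairs contribute at most $m$. Hence $\E N_1^2\le\E N_2^2+m$, and
\[
 \E(N-r)^2\le\E\bigl[N_1^2+(r-N_2)^2\bigr]\le r^2+m.
\]
With $d=\E N-r=n-2r-m$ we obtain $\Var N\le r^2+m-d^2$. Finally,
$m^2/k+d^2\ge(n-2r)^2/(k+1)>r^2$.
\end{proof}

\begin{lemma}[Length of the rising segment]\label{lem:rise}
If $n\ge26$, $k\ge7$ and $i_0\le\dots\le i_{k+1}$, then
$k\le\eta_F(4/3)+1/14$.
\end{lemma}
\begin{proof}
We must show $\sum_j(j+\frac1{14})(\frac43)^ji_{k+j}/i_k\ge0$. Since
$m_k\ge k+1$, \eqref{eq:ext} shows that the terms with $j\ge0$ sum to at
least
\[
 R_k=\sum_{j\ge0}\Bigl(j+\frac1{14}\Bigr)\Bigl(\frac43\Bigr)^j
     \prod_{l=0}^{j-1}\frac{(k+1-3l)_+}{k+1+l},
\]
which increases with $k$. Put $u_j=(j-\frac1{14})(\frac34)^j$, so that
$u_{j+1}\le1.14u_j$ for $j\ge2$. By \eqref{eq:ext},
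$i_5\le\frac78\cdot\frac6{11}i_7$ and $i_{l-1}\le\frac5{14}i_l$ for
$l\le5$. Thus $\sum_{l\le5}u_{k-l}i_l\le u_{k-5}i_k$, and the terms with
$j<0$ have total size at most $U_k=\sum_{j=1}^{k-5}u_j$. The following
values finish the proof.
\[
\begin{array}{c|cccccccc}
k&7,8,9&10&11&12&13&14&15,16&\ge17\\\hline
U_k\le&4.26&5.43&6.49&7.41&8.21&8.88&9.90&11.79\\
R_k\ge&4.35&6.29&6.97&7.73&8.51&9.30&10.1&11.89
\end{array}\qedhere
\]
\end{proof}

\begin{lemma}[Partition function]\label{lem:Z}
Let $\phi=(1+\sqrt{1+4\lambda})/2$. Then $\log Z_F\ge\eta_F(\lambda)y/q$
and $Z_F\ge\phi^n$.
\end{lemma}
\begin{proof}
If $u$ has occupation probability $\pi$, then
\[
 \log Z_F=\mathsf H(\pi)+\pi\log\lambda+(1-\pi)\log Z_{F-u}
          +\pi\log Z_{F-N[u]}.
\]
Concavity on $[0,q]$ gives $\mathsf H(\pi)+\pi\log\lambda\ge\pi y/q$, and
the first bound follows by induction. For the second, take $u$ of degree at
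most one in $Z_F=Z_{F-u}+\lambda Z_{F-N[u]}$ and use
$\phi^2=\phi+\lambda$.
\end{proof}

\section{A pendant star of bounded response}\label{sec:star}
From now on $0<\lambda\le4/3$, so $q\le4/7$ and $y<0.8473$. A dot denotes
$\mathrm d/\mathrm d\log\lambda$, and $\pi_u$ is the occupation probability
of $u$ in the whole forest. Put
\[
 P(\varepsilon)=\max\{0.335+0.27\varepsilon,\ 0.245+0.39\varepsilon\}.
\]

\begin{lemma}[Choice of a star]\label{lem:star}
Every tree with at least two vertices has a vertex $u$ whose neighbors are
$\ell\ge1$ leaves and at most one further vertex $u^+$, with the following
property. Put
\[
 x=\ell q,\qquad p=\frac{\lambda\bq^\ell}{1+\lambda\bq^\ell},\qquad
 \varepsilon=(1-p/2)(x-1)_+,
\]
and set $\pi_{u^+}=0$ if $u^+$ does not exist. Then
\[
 -0.24q-0.39\varepsilon\le\dot\pi_{u^+}\le P(\varepsilon).
\]
If $\ell=1$, then also $\dot\pi_{u^+}\ge-0.302\,q/(1+q)$.
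\end{lemma}
\begin{proof}
Root the tree anywhere. For a vertex $u$, let $r_u$ and
$p_u=r_u/(1+r_u)$ be its occupation odds and probability in its descendant
subtree. Define
\[
 H_u=\log\frac\lambda{r_u},\qquad \delta_u=\frac{\dot r_u}{r_u},\qquad
 \omega_u=\frac{p_u}{\log(1+r_u)},\qquad \omega_0=\frac qy>0.6744 .
\]
Then $\omega_0\le\omega_u\le1-p_u/2$. Summing over the children $i$ of $u$,
\[
 H_u=\sum_i\log(1+r_i),\qquad
 \delta_u=1-\sum_i\omega_i\delta_i\log(1+r_i).
\]
Let the \emph{defect} $g_u$ be the distance from $\omega_u\delta_u$ to
$[0,\omega_0]$, and let $\varepsilon_u$ be the largest defect of a child of
$u$. Thus
\begin{equation}\label{eq:delta}
 1-(\omega_0+\varepsilon_u)H_u\le\delta_u\le1+\varepsilon_uH_u.
\end{equation}
Childless vertices have defect zero. Hence we can walk down from the root,
always to a child of largest defect, and stop at a vertex all of whose
children are childless. We prove by induction along this walk that
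\begin{equation}\label{eq:inv}
 -0.24q-0.39\varepsilon_u\le\dot\pi_u\le P(\varepsilon_u).
\end{equation}

Drop the subscript $u$, and let $\pi'$ be the occupation probability of the
parent, with $\pi'=0$ at the root. Put $c=1-\pi'\in[3/7,1]$. Then $\pi=pc$
and
\[
 \dot\pi=p\bigl[(1-p)\delta c-\dot\pi'\bigr],\qquad
 -0.24q-0.39g\le\dot\pi'\le0.335+0.39g,
\]
the latter by induction, because $g$ is the largest defect among the
children of the parent. The inequality
$H\le\log(\lambda/r_0)+r_0/r-1$, with $r_0=4/15$ and with $r_0=0.43$, gives
\begin{equation}\label{eq:tangent}
 pH\le0.2667+0.3428p,\qquad pH\le0.43-0.298p.
\end{equation}
Maximizing a quadratic in $p$, we get from the first of these
\begin{equation}\label{eq:contract}
 pH(1-p+0.39\omega)\le pH(1.39-1.195p)\le0.39.
\end{equation}

\emph{Upper bound.} For $\delta\ge0$, the resulting bound on $\dot\pi$ is
largest at $c=1$ and $\delta=1+\varepsilon H$. There
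$g=\omega\delta-\omega_0$, so
\[
 \dot\pi\le(1.39-1.195p)(p+\varepsilon pH)-0.125p.
\]
The right side is affine in $\varepsilon$, with slope at most $0.39$. It is
at most $0.335$ at $\varepsilon=0$. By the second bound in
\eqref{eq:tangent} it is at most $0.536$ at $\varepsilon=3/4$. Hence it is
at most $P(\varepsilon)$. For $\delta<0$, use
$g\le|\delta|\le(1+\varepsilon)H$ and $pH\le\lambda/e$ to get
$\dot\pi\le0.079+0.192(1+\varepsilon)\le P(\varepsilon)$.

\emph{Lower bound.} We have
$-\dot\pi\le p[-(1-p)\delta c+0.335+0.39g]$. As a function of $\delta$, the
right side has Lipschitz constant $p(1-p+0.39\omega)$. By
\eqref{eq:delta} and \eqref{eq:contract}, it suffices to bound it by
$0.24q$ for $1-\omega_0H\le\delta\le1$.

Suppose $\delta\ge0$. Then $g\le(\omega-\omega_0)\delta$, so the right side
is at most $p(0.335-0.168\delta)$. Put $\xi=p/q$. For $\xi\ge1/2$ we have
$H\le(1.39+\lambda)(1-\xi)$, and $\omega_0(1.39+\lambda)\le2$ gives
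$\delta\ge2\xi-1$. For every $\xi$, the bound is therefore at most $0.19q$.

Suppose $\delta<0$, and let $A\ge0.19q$. The right side is at most
$p(0.335+1.39|\delta|)$. This is at most $A$ provided that
$r(0.335-A+1.39|\delta|)\le A$. Since $r=\lambda e^{-H}$ and
$|\delta|\le\omega_0H-1$, maximizing over $H$ gives
\begin{equation}\label{eq:max}
 r(0.335-A+1.39|\delta|)
 \le1.39\,\omega_0\lambda\exp\Bigl(-1-\frac{1.055+A}{1.39\,\omega_0}\Bigr)
 \le1.39e^{-1.7589}q<0.23941q.
\end{equation}
The middle step uses $\lambda=qe^y$, $\log(1/\omega_0)\ge y/2-y^2/24$ and
$1/\omega_0\ge1+y/2+y^2/13$. Taking $A=0.24q$ proves \eqref{eq:inv}.

Now let $u$ be the last vertex of the walk and $u^+$ its parent. Then
$p_u=p$ and $\delta_u=1-x$. Since $\bq\le\omega_0$, the defect of $u$ is at
most $(1-p/2)(x-1)_+$. Apply \eqref{eq:inv} to $u^+$.

If $\ell=1$, then $\varepsilon_{u^+}=0$. The child $u$ contributes
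$\log(1+q)$ to $H_{u^+}$ and $q\bq/(1+q)$ to $1-\delta_{u^+}$. Using these
exact values, and maximizing over the rest of $H_{u^+}$, multiplies the
bound in \eqref{eq:max} by
\[
 \frac1{1+q}\exp\frac{\bq y}{1+q}\le\frac{e^{0.2321}}{1+q}.
\]
As $0.23941e^{0.2321}<0.302$, we may take $A=0.302q/(1+q)\ge0.19q$.
\end{proof}

\section{Peeling a forest into binomial laws}\label{sec:peel}
Fix $\lambda$. If $F$ has an isolated vertex, delete it and record a factor
$1+z$. Otherwise choose a star in some component by Lemma~\ref{lem:star}.
Let $F'$ be $F$ with $u$ and its $\ell$ leaves deleted, and let
$F''=F'-u^+$, with $F''=F'$ if $u^+$ does not exist. Then
\[
 I(F;z)=(1+z)^\ell I(F';z)+z\,I(F'';z).
\]
Continue in $F'$ and $F''$ separately, applying the lemma afresh each time.
This writes $I(F;z)$ as a sum of terms $z^J(1+z)^M$. Choose a term with
probability $\lambda^J(1+\lambda)^M/Z_F$. The size of a hard-core set then
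has the law of $J+\operatorname{Bin}(M,q)$.

We control this mixture by one potential. Put
\[
 (h,a)=\begin{cases}
 \bigl(\max\{s,1/3\},\ y/\log(1/h)\bigr),&q\le0.37,\\
 (2/5,\ 1/2),&q>0.37,\end{cases}\qquad
 \gamma=\begin{cases}q/2,&q\le0.2,\\1/10,&0.2<q\le0.3,\\
 1/30,&0.3<q\le0.32,\\0,&q>0.32,\end{cases}
\]
and
\[
 m^\circ=\frac{\log\frac{1+q}{h+q}}{\log(1/h)},\qquad
 b=\frac ay\log(1+2\lambda)-m^\circ,\qquad
 m^*(F)=\frac ay\log Z_F-b\,\mu(F).
\]
Write $\Gamma=1.43-\gamma$.

\begin{proposition}[Mixture bounds]\label{prop:mixture}
For every forest and $0<\lambda\le4/3$,
\begin{align}
 \E h^{M-m^*(F)}&\le1,\label{eq:laplace}\\
 \frac{\Var(J+qM)}w+0.43\,\E M&\le\Gamma\,m^*(F).\label{eq:variance}
\end{align}
\end{proposition}

We first record the range of $b$. For $q\le0.37$ we have
$b=\log\frac{h+q}{1-q}/\log\frac1h$. This vanishes for $q\le1/3$ and lies
in $[0,0.1003]$ otherwise. For $q>0.37$, Jensen's inequality and
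Hoeffding's lemma give
\begin{equation}\label{eq:mcirc}
 \frac1{1+q}-\frac18\log\frac52\le m^\circ\le\frac1{1+q},\qquad
 \text{and we claim}\qquad 0\le b\le0.2423.
\end{equation}
Here $b=\frac12+\frac{\log(1+q)}{2y}-m^\circ$, so $\log(1+q)\ge y/2$ gives
$b\ge0$. The function $(0.17+0.85\bq)y-\log(1+q)$ is concave on
$[0.37,4/7]$ and positive at both ends. Hence
$b\le0.585+0.425\bq-m^\circ$. This increases with $q$, because
$-\mathrm dm^\circ/\mathrm dq>0.428$, and at $q=4/7$ it is below $0.2423$.

\begin{proof}[Proof of \eqref{eq:laplace}]
Put $\beta=a\log(1/h)/y\le1$ and $\vartheta=h(1+\lambda)\le1$. We show by
induction that
$\sum\lambda^J\vartheta^M\le Z_F^{1-\beta}h^{-b\mu(F)}$, the sum running
over the terms of the decomposition. An isolated vertex needs only
$h\le h^a$. In a star step, $F'$ and $F''$ have matching number at most
$\mu(F)-1$. With $\xi=Z_{F''}/Z_{F'}\le1$, it suffices to show
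\[
 \frac{\vartheta^\ell+\lambda\xi^{1-\beta}}
      {\bigl((1+\lambda)^\ell+\lambda\xi\bigr)^{1-\beta}}\le h^{-b}.
\]
The left side is nondecreasing in $\xi$, and at $\xi=1$ it is
nonincreasing in $\ell$. For $\xi=\ell=1$ it equals $h^{-b}$ by the
definition of $b$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:variance}]
Put $\varpi_\ell=\Gamma(a-b/\ell)-0.43$. On $(0,1/3]$ the parameter $a$
decreases, and its values at $q=0.1,\,0.21,\,0.3,\,0.32,\,1/3$ exceed
$0.472,\,0.4327,\,0.3892,\,0.3774,\,0.369$. On $[1/3,0.37]$ the function
$a-b/2$ is nondecreasing, and $a-b/\ell$ has derivative at least $0.45$ for
$\ell\ge3$. It follows that for $q\le0.37$,
\begin{equation}\label{eq:perleaf}
 \varpi_\ell\ge0.17\bq^3\quad(\ell\ge2),\qquad
 \varpi_\ell\ge0.282q\quad(\ell\ge3).
\end{equation}

We induct on $n$. An isolated vertex adds $0.43$ to the left side of
\eqref{eq:variance} and $\Gamma a\ge0.43$ to the right side. In a star step
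put $\pi=\pi_u$ and $c=1-\pi_{u^+}\in[\bq,1]$. With $x$ and $p$ as in
Lemma~\ref{lem:star},
\[
 \pi=pc,\qquad \dot\pi=pY,\qquad Y=(1-p)(1-x)c-\dot\pi_{u^+}.
\]
Compare each quantity for $F$ with its average over $F'$ and $F''$, taken
with weights $1-\pi$ and $\pi$. The conditional means of $|I|$ given the
two states of $u$ differ by $\dot\pi/(\pi(1-\pi))$. So the left side of
\eqref{eq:variance} exceeds its average by $\cC+0.43(1-\pi)\ell$, where
\[
 \cC=\frac{\dot\pi^2}{w\pi(1-\pi)}
    =\bq^{\ell-2}\,\frac{1-p}{1-pc}\,\frac{Y^2}c .
\]
The matching number exceeds its average by at most $1+\pi$, since
$\mu(F)=\mu(F')+1\le\mu(F'')+2$. The excess of $\log Z_F$ is
\[
 L=\ell y+\mathsf H(\pi)+\pi\log(\lambda\bq^\ell)
  =\log\bigl((1+\lambda)^\ell+\lambda\bigr)-\KL(\pi\|p)
  \ge\ell y+\pi\bigl(1+\log(1/c)\bigr).
\]
It remains to prove
\[
 \cC\le\cB:=\Gamma\bigl(aL/y-b(1+\pi)\bigr)-0.43(1-\pi)\ell.
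\]
Our bounds on $|Y|$, and hence on $\cC$, will be convex in $c$, and our
lower bounds on $\cB$ concave in $c$. Only the extreme values of $c$ need
checking.

\smallskip\emph{Case 1: $\ell=1$.} Here $p=q/(1+q)$ and
\[
 \cB=\Gamma\bigl(m^\circ-b\pi-a\KL(\pi\|p)/y\bigr)-0.43(1-\pi).
\]
Since $0.335(1+q)\le2\bq^2+0.302q$, Lemma~\ref{lem:star} gives
$|Y|\le(\bq c+0.302q)/(1+q)$. At $c=1$ and $c=\bq$, respectively, $\cC$ is
at most
\[
 \cC_1=\frac{(1-0.698q)^2}{\bq(1+q)^2},\qquad
 \cC_2=\frac{(\bq+0.302\lambda)^2}{(1+q)^2(1+q^2)}.
\]
As $c$ goes from $1$ to $\bq$, $\pi$ drops by $q^2/(1+q)$. By convexity of
$1/(r(1-r))$, the relative entropy rises from zero to at most
\[
 (p-\pi)^2\Bigl(\frac1{3p(1-p)}+\frac1{6\pi(1-\pi)}\Bigr)
 =q^3\Bigl(\frac13+\frac1{6\bq(1+q^2)}\Bigr)\le0.63q^3.
\]

Suppose $q>0.37$, and replace $b\pi$ by $0.2423\pi$. By \eqref{eq:mcirc},
the inequality at $c=1$ follows from
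$\cC_1\le\frac{1-0.3465q}{1+q}-0.1638$, that is,
\[
 -0.1638+0.8857q-1.323404q^2+0.5103q^3\ge0.
\]
This cubic is concave on $[0.37,4/7]$ and exceeds $0.005$ at both ends. At
$c=\bq$, the bound on $\cB$ has dropped by at most
$0.0836q^2/(1+q)+0.451q^3/y<0.12$. On the other hand,
\[
 (1+q)^2(\cC_1-\cC_2)\ge0.843-\frac{0.693}{1+q^2}\ge0.0668+0.4435q
 \ge0.12(1+q)^2,
\]
where we used $1/(1+q^2)\le1.12-0.64q$.

Suppose $q\le0.37$. Then $\cC_1\le(1-0.34q)/(1+q)^2$ and
$\cC_2\le(1-1.04q)/(1+q)^2$. The difference $0.7q/(1+q)^2$ of these bounds
exceeds the drop in $\cB$, which is at most $0.43q^2/(1+q)+0.451q^2$ because
$a/y\le1/(2q)$. So we need only
\[
 f(q):=\frac{1-0.34q}{(1+q)^2}+\frac{0.43}{1+q}\le\Gamma(m^\circ-bp).
\]
The function $f$ is convex and decreasing, $f(0)=1.43$, and its values at
$0.2,\,0.3,\,1/3$ are below $1.006,\,0.863,\,0.822$. For $q\le1/3$ we have
$b=0$ and $m^\circ\ge\Lambda:=2q/\log(1/s)$. The function $\Lambda$ is
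concave and decreasing, $\Lambda(0+)=1$, and its values at
$0.2,\,0.3,\,0.32,\,1/3$ exceed $0.783,\,0.654,\,0.626,\,0.6068$. Thus
$\Gamma\Lambda\ge1.43-2.06q\ge f$ on $(0,0.2]$. On $[0.2,0.3]$ the
inequality $1.33\Lambda\ge f$ holds at both ends, and on $(0.3,1/3]$ we
have $\Gamma\Lambda\ge0.867$. Finally, on $[1/3,0.37]$,
$\Gamma(m^\circ-bp)\ge1.43(0.6068-0.0271)>0.822$.

\smallskip
For $\ell\ge2$ put $\xi=(x-1)_+$. We use
\begin{gather}
 |Y|\le\begin{cases}
 \max\{0.335,\ (1-x)c+0.24q\},&x\le1,\\
 (1-p)c\,\xi+P\bigl((1-p/2)\xi\bigr),&x>1,\end{cases}\label{eq:Y}\\
 \cB\ge\varpi_\ell\,\ell+pc\Bigl(0.43\ell-\Gamma b
       +\frac{\Gamma a}y\bigl(1+\log(1/c)\bigr)\Bigr).\label{eq:B}
\end{gather}

\emph{Case 2: $\ell\ge2$ and $q>0.37$.} Enlarge the range of $c$ to
$[3/7,1]$. From \eqref{eq:B},
\[
 \cB\ge0.285\ell-0.3465+pc\bigl(0.43\ell-0.3465+0.8438(1+\log(1/c))\bigr).
\]
For $\ell=2,3,4$ we have $p\ge0.189,\,0.0949,\,0.043$, and we replace $p$ by
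these values. For $\ell=2$, the second line of \eqref{eq:Y} with $\xi=1/7$
bounds both lines. For $\ell=3$, the bound on $\cC$ is $\bq$ times the
square of an affine function of $q$, and it increases up to $q=4/7$. For
$\ell\ge4$, use $|Y|\le(c+0.39)(x-1)+0.335$ and
\[
 \max_{x_0/\ell\le q\le1}\bq^{\ell-2}(\ell q-x_0)^2
 =4(1-x_0/\ell)^\ell(1-2/\ell)^{\ell-2}.
\]
The results are as follows.
\[
\begin{array}{c|cc|cc|cc|c}
\ell&\multicolumn{2}{c|}{2}&\multicolumn{2}{c|}{3}&\multicolumn{2}{c|}{4}&\ge5\\
c&3/7&1&3/7&1&3/7&1&\text{both}\\\hline
\cC\le&0.364&0.237&0.598&0.583&0.826&0.834&0.79\\
\cB\ge&0.391&0.479&0.610&0.678&0.847&0.888&1.07
\end{array}
\]

\emph{Case 3: $\ell\ge2$ and $q\le0.37$.} Now $c\ge0.63$. If $x\le1$, then
$Y^2/c\le\max\{0.179,(1-1.69q)^2\}\le\bq^3$, so $\cC\le\bq^{\ell+1}$. Also
$pc\ge q\bq^{\ell+1}$ and
\[
 q\bigl(0.86-\Gamma b+\Gamma/\log(1/h)\bigr)\ge0.66;
\]
for $q\le1/3$ this follows from $\Lambda\ge1-1.18q$. By \eqref{eq:perleaf}
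and \eqref{eq:B}, $\cB\ge0.34\bq^3+0.66\bq^{\ell+1}\ge\cC$.

If $x>1$, then $\ell\ge3$ and $\cB\ge0.282x$. Checking $c=0.63$ and $c=1$
in \eqref{eq:Y} gives
\[
 |Y|/\sqrt c\le\max\{0.423+1.154\xi,\ 0.245+1.39\xi\}
 \le\sqrt{0.39(1+\xi)}\,e^{0.624\xi}.
\]
For the last step, the right side is convex, and its tangents at $\xi=1/2$
and $\xi=1$ dominate the maximum on $[0,3/4]$ and $[3/4,\infty)$,
respectively. Write $\bq^{\ell-2}=\exp(2y-xy/q)$. For fixed $x\le3$ this
increases with $q$, so it is at most $0.7228e^{-1.248\xi}$, and
$\cC\le0.282x$. For $x\ge3$ it is at most $e^{y/2-x}\le1.26e^{-x}$, so
$\cC\le1.26e^{-x}(1.39x-1.145)^2\le0.2x$.
\end{proof}

\section{Curvature of one binomial law}\label{sec:binomial}
For integers $M\ge0$ and $j$, put $B_M(j)=\binom Mjq^j\bq^{M-j}$ and
\[
 \kappa=2B_M(j)-B_M(j-1)-B_M(j+1),\qquad v=w(M+1)+\tfrac14,\qquad
 \zeta=j-qM+\tfrac s2 .
\]
Let $Q=v-\zeta^2$ and $c_0=\sqrt{2\pi e}<4.133$. Expressing the three terms
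of $\kappa$ through $B_{M+2}(j+1)$ gives the identity
\[
 \kappa=\frac{\chi Q}{c_0v^{5/2}},\qquad
 \chi=\frac{c_0v^{5/2}B_{M+2}(j+1)}{(v-1/4)(v-s^2/4)}.
\]
If $Q>0$, then $0\le j\le M$. Put $z=|\zeta|/\sqrt v$,
$\sigma=|s|/\sqrt v$ and
\[
 \cE=\frac{\exp(\sigma+1/(8v))}{1-1/(4v)}.
\]

\begin{lemma}[Local bounds]\label{lem:local}
Suppose $v\ge\max\{0.9,4s^2\}$. If $z<1$, then
$\chi\ge e^{(1-z^2)/2-\sigma z}$. If $z\ge1$, then
$\chi\le2\cE/(1+z^2)$.
\end{lemma}
\begin{proof}
We may assume $-1\le j\le M+1$. Put $T=M+3\ge5$, $W=wT$, $A_1=j+3/2$,
$A_2=T-A_1$ and $d=A_1-Tq=\zeta+s$. Also put $\omega=1/(4v)$ and
$u=W/v-1=\omega-\sigma^2/2$. Then $\sigma\le1/2$ and
$\max\{-1/16,-\omega\}\le u\le\omega<0.278$. Stirling's formula for
$\Gamma(T)$ and its half-shifted form for $\Gamma(A_i+1/2)$ give
\[
 \log\chi=\tfrac12+\Pi+\varrho-K,\qquad
 0\le\varrho\le\frac1{12T}+\frac1{24A_1}+\frac1{24A_2},
\]
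where $\Pi=-\frac12\log(1+u)-\log(1-\omega)-\log(1-\sigma^2/4)$ and
\[
 K=T\KL(A_1/T\,\|\,q)=\int_0^d\frac{d-\xi}{D(\xi)}\,\mathrm d\xi,\qquad
 D(\xi)=v+w(1-\xi^2/W)+s\xi-s^2/4.
\]

Let $z<1$. Since $\Pi\ge1/(8v)+\sigma^2/2$, it suffices to show
$K\le(z+\sigma)^2/2+1/(8v)$. If $sd<0$, then $|d|=|\zeta|-|s|$ and
$D\ge v-|s\zeta|$ on the range of integration. Hence $K\le z^2/2$. If
$sd\ge0$, then $\xi^2\le W+2|s\xi|$ on that range, so
$D\ge v+\frac35|s\xi|-s^2/4$. Thus $D\ge v$ unless $|\xi|<5|s|/12$, and
always $D\ge v-s^2/4\ge15v/16$. As $|sd|\le3v/4$,
\[
 K\le\frac{d^2}{2v}+\frac{5|sd|}{12}\cdot\frac{4s^2}{15v^2}
  \le\frac{(z+\sigma)^2}2+\frac1{12v}.
\]

Let $z\ge1$. Put $\theta=\operatorname{sgn}(\zeta)/\sqrt v$ and
$\varsigma=s\theta=\pm\sigma$. For real $\xi$ let
$q_\xi=qe^\xi/(\bq+qe^\xi)$ and $W_\xi=Tq_\xi(1-q_\xi)$. Jensen's
inequality and Hoeffding's lemma give
$We^{s\xi-\xi^2/4}\le W_\xi\le We^{s\xi}$. Tilting by $\theta$,
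\[
 K=\theta d-\int_0^\theta(\theta-\xi)W_\xi\,\mathrm d\xi+K'
  \ge z+\varsigma-(1+u)\varphi(\varsigma)+K',
\]
where $K'=T\KL(A_1/T\,\|\,q_\theta)$ and
$\varphi(\varsigma)=(e^\varsigma-1-\varsigma)/\varsigma^2$. For $A\ge1/2$
and $m>0$,
\[
 \frac1{24A}-\Bigl(A\log\frac Am-A+m\Bigr)
 \le\frac1{24m}+\frac{(m-A)_+}{12m}-\frac{(m-A)_+^2}{2m}\le\frac{13}{288m}.
\]
Applying this to $A_1$ and $A_2$ gives
$\varrho-K'\le1/(12T)+13/(288W_\theta)$. Therefore
\begin{align*}
 \log\chi+z-1\le{}&\Bigl[-\varsigma+(1+u)\bigl(\varphi(\varsigma)-\tfrac12\bigr)
   -\log(1-\sigma^2/4)\Bigr]-\log(1-\omega)\\
 &+\frac{u-\log(1+u)}2
  +\frac\omega{1+u}\Bigl(\frac{13}{72}e^{\sigma+\omega}+\frac1{12}\Bigr).
\end{align*}
The square bracket is at most $\sigma$. Indeed,
$-\log(1-\sigma^2/4)\le0.13\sigma$,
$\varphi(-\sigma)\le\frac12-\frac7{48}\sigma$ and
$\varphi(\sigma)\le\frac12+\frac15\sigma$. The two terms on the second line
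are at most $0.06\omega$ and $0.44\omega$; for the latter use
$\sigma+\omega\le u+5/8$. Hence $\chi\le\cE e^{1-z}$, and
$e^{z-1}\ge(1+z^2)/2$.
\end{proof}

Fix a reference value $v_*>0$. We measure the error in replacing a multiple
of $\kappa$ by the quadratic $Q$:
\[
 \cL=Q-c_0v_*^{5/2}\kappa=Q(1-\rho\chi),\qquad \rho=(v_*/v)^{5/2}.
\]

\begin{lemma}[Comparison with a quadratic]\label{lem:loss}
Always $\cL\le\max\{v,\ c_0v_*^{5/2}\}$. If $v\ge\max\{0.9,4s^2\}$, then
\[
 \cL\le1.43(v-v_*)_++s^2/2\quad(Q>0),\qquad
 \cL\le2v\bigl(\sqrt{\rho\cE}-1\bigr)_+^2\quad(Q\le0).
\]
\end{lemma}
\begin{proof}
The first bound holds because $\kappa\ge-1$ and $\chi\ge0$. For $Q\le0$,
maximize $v(z^2-1)\bigl(2\rho\cE/(1+z^2)-1\bigr)$ over $z\ge1$.

Let $Q>0$. We may assume $\rho\le1$, since $\cL$ decreases with $\rho$. Put
$r=1-z^2$, $g=re^{r/2}$ and $G=g-\frac12(1-r)g^2$. Lemma~\ref{lem:local}
and $g\sigma z\le(\sigma^2+g^2z^2)/2$ give $\cL\le v(r-\rho G)+s^2/2$. It
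remains to prove
\[
 r-\rho G\le1.43(1-\rho^{2/5}).
\]
We have $G\ge r$, because $(1-r)e^r\le1$. This settles $r\le0.572$, since
$1-\rho\le\frac52(1-\rho^{2/5})$. For $\xi=1-r\le0.428$, we have
$-\log r\le\xi+0.72\xi^2$ and $-\log(1-\xi g/2)\le0.925\xi(1-\xi)$. Hence
$G\ge e^{1/2-2.43\xi}$, and
\[
 \max_{\rho\ge0}\bigl(1.43\rho^{2/5}-\rho G\bigr)
 \le0.858\bigl(0.572e^{2.43\xi-1/2}\bigr)^{2/3}\le0.43+\xi.
\]
The last inequality holds by convexity, since it holds at $\xi=0$ and at
$\xi=0.428$.
\end{proof}

\section{Completion and barrier consequences}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
The remark about $4n/15$ follows from \eqref{eq:ext}. By
Lemmas~\ref{lem:low} and~\ref{lem:rise}, it suffices to prove (i) when
$k\ge7$ and $n\le(k-1)(2+\sqrt{k+1})$. By continuity we can choose
$\lambda\le4/3$ with
\[
 \eta:=\eta_F(\lambda)=k+s/2.
\]
Apply Section~\ref{sec:binomial} to the random pair $(M,j)=(M,k-J)$ of
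Section~\ref{sec:peel}. With $p_l=i_l\lambda^l/Z_F$,
\[
 \E\kappa=2p_k-p_{k-1}-p_{k+1},\qquad \E\zeta^2=\Var(J+qM).
\]
If $\E\kappa>0$, then $p_k^2>p_{k-1}p_{k+1}$, and so $\Delta_k>0$.

\paragraph{Parameters.}
Take $v_*=w(m^*+1)+1/4$, where $m^*=m^*(F)$, and put
\[
 \tau=\frac{\log(1/h)}w,\qquad \Theta=\log\frac1h+\frac\tau4,\qquad
 \Xi=m^*\log\frac1h,\qquad V=\tau v,\qquad V_*=\tau v_*=\Theta+\Xi.
\]
Inequality \eqref{eq:laplace} reads $\E e^{V_*-V}\le1$. From $\eta\le nq$
we get $q\ge(k+1/2)/(n+1)>1/(2+\sqrt k)$. Hence $q\le0.25,\,0.23,\,0.2,\,0.14$
force $k\ge8,\,9,\,13,\,27$, respectively. Lemma~\ref{lem:Z} and
$\mu(F)\le n/2$ give
\[
 \Xi\ge\begin{cases}
 \eta y/q,&q\le1/3,\\
 13\log\bigl(3\phi^2/(1+4\lambda)\bigr),&1/3<q\le0.37,\\
 13\bigl((\log\phi)/y-0.2423\bigr)\log\frac52,&q>0.37.
 \end{cases}
\]
The last two bounds decrease with $q$. On $(0,1/3]$, the function $\tau$
increases from $2$ and $\tau s^2$ decreases. These facts give the bounds in
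Table~\ref{tab}. For $\gamma\Xi$ in the first two rows, use
$q\eta\ge(1-2q)^2/q$ and $q\eta\ge13.3/(2+\sqrt{13})$, respectively. In
each row
\[
 V_*\ge V_0,\qquad \tau s^2\le S,\qquad \tau_0\le\tau\le\tau_1,\qquad
 V_0-d_0\ge\max\{0.9\tau_1,\,4S,\,d_0/3\}.
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccccccc}\toprule
range of $q$&$\Theta\ge$&$\Xi\ge$&$\gamma\Xi\ge$&$V_0$&$S$&$\tau_0$&$\tau_1$&$d_0$&$C_0$\\\midrule
$(0,0.14]$&0.5&27&1.85&27.5&2&2&2.73&10&1.16\\
$(0.14,0.2]$&1.01&14.3&1.27&15.3&1.42&2.72&3.2&7&1.41\\
$(0.2,0.23]$&1.30&10.3&1.03&11.6&1.15&3.19&3.48&6&1.61\\
$(0.23,0.25]$&1.48&9.37&0.93&10.8&1.02&3.47&3.7&6&1.66\\
$(0.25,0.3]$&1.617&8.285&0.82&9.9&0.93&3.69&4.37&5&1.86\\
$(0.3,0.32]$&2&8.5&0.28&10.5&0.7&4.36&4.7&5&1.70\\
$(0.32,0.37]$&2.19&7.59&0&9.7&0.61&4.69&4.95&5&1.79\\
$(0.37,3/7]$&1.85&5.74&0&7.59&0.27&3.74&3.94&4&1.66\\
$(3/7,4/7]$&1.83&5.04&0&6.85&0.08&3.66&3.75&3.25&1.53\\\bottomrule
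\end{tabular}
\caption{Constants for the final comparison. With $C=1.008C_0$, every row
satisfies $S/2+C<\Theta+\gamma\Xi$.}\label{tab}
\end{table}

To explain the last column, define
\begin{gather*}
 \Psi(V,d)=2V\Biggl(\Bigl(1+\frac dV\Bigr)^{5/4}
 \frac{\exp\bigl(\frac12\sqrt{S/V}+\tau_1/(16V)\bigr)}
      {\sqrt{1-\tau_1/(4V)}}-1\Biggr)^2,\\
 \Phi(d)=1.43d-S/2+\Psi(V_0-d,d).
\end{gather*}
Direct evaluation gives $\Phi(0)\le1$ and $\Phi(d)\le C_0e^d$ at the
multiples of $1/4$ in $[0,d_0]$. In every row, the largest of these values
of $\Phi(d)e^{-d}$ occurs for $3/4\le d\le3/2$. The function $\Phi$ is
convex, because $\sqrt{\Psi(V_0-d,d)}$ is a log-convex function minus
$\sqrt{2(V_0-d)}$. A chord of $e^d$ over an interval of length $1/4$
exceeds $e^d$ by a factor below $1.008$. Hence $\Phi(d)\le Ce^d$ throughout
$[0,d_0]$.

\paragraph{The pointwise inequality.}
Put $d=V_*-V$. We claim that for all $M$ and $j$,
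\begin{equation}\label{eq:pointwise}
 \tau\cL+1.43d\le S/2+Ce^d.
\end{equation}

Suppose first that $V\ge V_0-d_0$, so that all of Lemma~\ref{lem:loss}
applies. If $Q>0$, the claim follows from $1.43d\le Ce^d$. Let $Q\le0$.
Then $\tau\cL\le\Psi(V,d_+)$. For fixed $d\ge0$, the function $\Psi$
decreases in $V$ on $V\ge d/3$, as $\sqrt V\log(1+d/V)$ does. If $d\le0$,
this gives $\tau\cL-S/2\le\Phi(0)\le1\le Ce^d-1.43d$. If $0\le d\le d_0$,
then $V\ge V_0-d$, so $\tau\cL+1.43d-S/2\le\Phi(d)$. For $d>d_0$, fix $V$
and note that $\partial_d\log\Psi\le5/(2d)<1$. Thus
$(\Psi+1.43d-S/2)e^{-d}$ decreases for $d\ge d_0$, and the claim follows
from the case $d=d_0$.

Suppose next that $V<V_0-d_0$. Then $V\le V_1$, where $V_1=V_0-d_0$ in the
first seven rows. In the last two rows the assumption forces $M\le1$, and
we may take $V_1=2.82$. The first bound of Lemma~\ref{lem:loss} gives
\[
 (\tau\cL+1.43d)e^{-d}
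 \le\bigl(c_0V_*^{5/2}\tau_0^{-3/2}+1.43V_*\bigr)e^{V_1-V_*}.
\]
This decreases in $V_*$. At $V_*=V_0$ its values in the nine rows are at
most
\[
 0.27,\ 0.8,\ 0.87,\ 0.65,\ 1.31,\ 1.2,\ 0.91,\ 0.87,\ 1.47,
\]
each below the corresponding $C$. This proves \eqref{eq:pointwise}.

\paragraph{Averaging.}
Since $V=\Theta+\tau wM$ and $V_*=\Theta+\tau wm^*$,
\eqref{eq:pointwise} yields
\[
 \tau c_0v_*^{5/2}\kappa=\tau(Q-\cL)
 \ge\Theta+\tau w\bigl(1.43m^*-0.43M-\zeta^2/w\bigr)-S/2-Ce^{V_*-V}.
\]
Take expectations and apply both parts of Proposition~\ref{prop:mixture}:
\[
 \tau c_0v_*^{5/2}\,\E\kappa\ge\Theta+\gamma\Xi-S/2-C>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
For $n\le25$ use (A). Let $n\ge26$ and $i_{k+1}>i_k$. By (B),
$i_0\le\dots\le i_{k+1}$, so Theorem~\ref{thm:prefix}(ii) gives
$\Delta_k>0$. For $t\le1$, each ascent of $(t^ki_k)$ is an ascent of
$(i_k)$, and the tilt multiplies $\Delta_k$ by $t^{2k}$. So the tilted
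sequence is barrier log-concave. Such a sequence cannot rise after a
nonrising step, and is therefore unimodal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pal}]
By (A) we may assume $n\ge26$. Symmetry gives $\eta_F(1)=\alpha/2$ and
$\Delta_k=\Delta_{\alpha-k}$. Theorem~\ref{thm:prefix}(i) covers all
$k\le\alpha/2$, and reflection covers the rest.
\end{proof}

\section{Conclusion and open problems}
Log-concavity of a forest can fail only where its independence sequence has
stopped rising. Levit also asked for a longer prescribed prefix at all
orders \cite{Levit}, and our argument does not reach it.

\begin{problem}[Prescribed prefix]
Is $\Delta_k\ge0$ for every forest and every internal
$k<\lceil(2\alpha-1)/3\rceil$?
\end{problem}

The present method would need activities above $2$, where the bounds of
Lemma~\ref{lem:star} are too weak for \eqref{eq:variance}. A shorter step
would already make Theorem~\ref{thm:barrier} independent of (B).

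\begin{problem}[The descending side]
Prove directly that $i_{k+1}\le i_k$ whenever $k>\eta_F(4/3)+1/14$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AMSE} Y.~Alavi, P.~J.~Malde, A.~J.~Schwenk and P.~Erd\H{o}s, The
vertex independence sequence of a graph is not constrained,
\emph{Congr. Numer.} 58 (1987), 15--23.
\bibitem{BGHW} T.~Ball, D.~Galvin, C.~Hyry and K.~Weingartner, Independent
set and matching permutations, \emph{J. Graph Theory} 99 (2022), 40--57.
\bibitem{FLNYZ} E.~X.~Fang, J.~Lu, E.~Nevo, Y.~Yao and H.~Zheng, Unimodality
of independence polynomials for sufficiently large forests,
arXiv:2609.20961 (2026).
\bibitem{Galvin} D.~Galvin, Trees with non log-concave independent set
sequences, arXiv:2502.10654 (2025).
\bibitem{Hoggar} S.~G.~Hoggar, Chromatic polynomials and logarithmic
concavity, \emph{J. Combin. Theory Ser. B} 16 (1974), 248--254.
\bibitem{KL} O.~Kadrawi and V.~E.~Levit, The independence polynomial of
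trees is not always log-concave starting from order 26,
\emph{Ars Math. Contemp.} 25 (2025), P4.03.
\bibitem{KLYM} O.~Kadrawi, V.~E.~Levit, R.~Yosef and M.~Mizrachi, On
computing of independence polynomials of trees, in \emph{Recent Research in
Polynomials}, IntechOpen, 2023.
\bibitem{Levit} V.~E.~Levit, Barrier log-concavity of large forests, with a
quantitative supplement, arXiv:2610.22098 (2026).
\bibitem{LevitCorona} V.~E.~Levit, Variance bounds and strict log-concavity
for forest coronas, arXiv:2610.41102 (2026).
\bibitem{LVZ} W.~Li, K.~Vallier and T.~Zhang, Unimodality of forest
independence polynomials, arXiv:2610.07943 (2026).
\bibitem{VTV} A.~Van Tuyl and R.~H.~Villarreal, Shellable graphs and
sequentially Cohen--Macaulay bipartite graphs,
\emph{J. Combin. Theory Ser. A} 115 (2008), 799--814.
\bibitem{Weitz} D.~Weitz, Counting independent sets up to the tree
threshold, in \emph{Proc. 38th ACM STOC} (2006), 140--149.
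\bibitem{ZL} T.~Zhang and W.~Li, manuscript on the unimodality of forest
independence polynomials (2026), as cited in \cite{Levit,LVZ}.
\end{thebibliography}
\end{document}
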